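\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[The second smallest base with countably many expansions]{On the second smallest base which admits countably many expansions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{11A63, 37A45}
\keywords{Beta-expansion, non-integer base}

\begin{abstract}
For $q\in(1,2)$, a $q$-expansion of $x$ is a sequence $(\epsilon_i)_{i=1}^{\infty}$ of zeros and ones with $x=\sum_{i=1}^{\infty}\epsilon_iq^{-i}$. Baker proved that the first base after the golden ratio in which some number has exactly $\aleph_0$ expansions is $q_{\aleph_0}\approx1.64541$, the positive root of $x^6=x^4+x^3+2x^2+x+1$. We give a short, self-contained proof. It uses no numerical estimates, and no prior knowledge of the numbers with one or finitely many expansions.
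\end{abstract}

\maketitle

\section{Introduction}

Fix $q\in(1,2)$. The \textit{$q$-expansions} of a real number $x$ are the elements of
$$\Sigma_q(x)=\Big\{(\epsilon_i)_{i=1}^{\infty}\in\{0,1\}^{\mathbb N}: x=\sum_{i=1}^{\infty}\frac{\epsilon_i}{q^i}\Big\},$$
a set which is nonempty precisely when $x\in I_q=[0,\frac1{q-1}]$. Their study goes back to R\'enyi \cite{Renyi} and Parry \cite{Parry}. Write $\mathcal B_{\aleph_0}$ for the set of bases $q\in(1,2)$ such that $\Sigma_q(x)$ is countably infinite for some $x\in(0,\frac1{q-1})$, and put $G=\frac{1+\sqrt5}{2}$.

Erd\H{o}s, Jo\'o and Komornik \cite{EJK} showed that for $q<G$ every interior point of $I_q$ has a continuum of expansions. On the other hand $G\in\mathcal B_{\aleph_0}$ by \cite{EHJ}. Sidorov \cite{Sid1} asked whether $\mathcal B_{\aleph_0}$ accumulates at $G$, and Baker \cite{Baker} gave the following answer.

\begin{thm}[Baker]
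\label{main}
The set $\mathcal B_{\aleph_0}\cap(G,2)$ has a least element, namely the positive root
$$q_{\aleph_0}\approx1.64541$$
of $x^6=x^4+x^3+2x^2+x+1$.
\end{thm}

The purpose of this paper is to give a simpler proof of Theorem \ref{main}. We obtain the lower bound by proving the following dichotomy directly. It too is due to Baker \cite[Corollary 1.3 and Theorem 4.1]{Baker}, who derives it from Theorem \ref{main} and further results.

\begin{thm}[Baker]
\label{dichotomy}
If $q\in(G,q_{\aleph_0})$, then every $x\in I_q$ has either one or $2^{\aleph_0}$ $q$-expansions.
\end{thm}

The proof in \cite{Baker} rests on the description of unique expansions in \cite{GlenSid} and on the results of \cite{Sid1,BakerSid} about numbers with finitely many expansions. It reduces the problem to so-called null infinite points, and excludes these by checking twenty inequalities and inclusions over a range of bases. The same framework was later used by Zou, Wang, Lu and Baker \cite{ZWLB} to find the next two elements of $\mathcal B_{\aleph_0}$, and by Zou and Kong \cite{ZouKong} to show that $\mathcal B_{\aleph_0}$ is not closed.

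Our method is as follows. Prefixing the words $01^k$, $k\geq1$, sends the interval $(\frac1{q^2-1},\frac q{q^2-1})$ to a row of adjacent subintervals, and the words $10^k$ give the mirror image of this row. A point covered by both rows can return to the interval in two different ways, and we show that in fact every point can. By scaling and symmetry only four endpoints need attention, and all four are settled by the inequality which defines the range $(G,q_{\aleph_0})$. No outside result is used.

Several ingredients come from earlier work. Producing a continuum of expansions by repeated branching is a standard device, see \cite{Sid2} and \cite[Section 2]{BakerGolden}. The interval above, and the scaling by $q^2$ about its endpoints, appear in the proof of \cite[Lemma 3.1]{Baker}. The endpoints of our subintervals are, after a change of coordinate, the points whose orbits are examined in \cite{Baker,ZWLB}. Return maps of this kind were studied for other purposes in \cite{BakerDajani,JiangDajani}. Finally, our example in base $q_{\aleph_0}$ is that of \cite[Proposition 3.5]{Baker}, and Baker attributes the fact that $q_{\aleph_0}\in\mathcal B_{\aleph_0}$ to Hare and Sidorov. What is new here is the proof of the lower bound by way of Proposition \ref{key}.

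Section \ref{prelim} fixes a convenient coordinate and records the branching argument. Both theorems are proved in Section \ref{proofs}, and Section \ref{questions} contains a question.

\section{Preliminaries}
\label{prelim}

From now on $q\in(G,2)$ and $\lambda=1/q$. We rescale the line so that $(\frac1{q^2-1},\frac q{q^2-1})$ becomes $V=(0,1)$. That is, for $\epsilon\in\{0,1\}^{\mathbb N}$ and $t\in\mathbb R$ we set
$$\pi(\epsilon)=(q+1)\sum_{i=1}^{\infty}\frac{\epsilon_i}{q^i}-\frac1{q-1},\qquad E(t)=\pi^{-1}(t),$$
so that $\Sigma_q(x)=E\big((q+1)x-\frac1{q-1}\big)$. In this coordinate, prefixing a digit acts by the maps
$$g_0(t)=\lambda(t-1),\qquad g_1(t)=1+\lambda t.$$
For a finite word $w=d_1\cdots d_n$ let $g_w=g_{d_1}\circ\cdots\circ g_{d_n}$. Then $\pi(w\epsilon)=g_w(\pi(\epsilon))$, so the elements of $E(g_w(t))$ which begin with $w$ form the set $wE(t)=\{w\epsilon:\epsilon\in E(t)\}$. As usual, $w^k$ and $w^\infty$ denote repetitions of $w$. If a bar denotes the interchange of the digits $0$ and $1$, then
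\begin{equation}
\label{symmetry}
\pi(\overline\epsilon)=1-\pi(\epsilon),\qquad g_{\overline w}(1-t)=1-g_w(t).
\end{equation}
Outside $V$ there is no choice of first digit.

\begin{lemma}
\label{forced}
Every element of $E(t)$ begins with $0$ if $t\leq0$, and with $1$ if $t\geq1$.
\end{lemma}

\begin{proof}
If $\epsilon_1=1$ then $\pi(\epsilon)\geq\frac{q+1}q-\frac1{q-1}=\frac{q^2-q-1}{q(q-1)}>0$. By (\ref{symmetry}), if $\epsilon_1=0$ then $\pi(\epsilon)<1$.
\end{proof}

\subsection{Branching argument}
Say that $t$ \textit{splits} if $t\in g_u(V)\cap g_v(V)$ for two finite words $u,v$, neither of which is a prefix of the other. Replacing $u,v$ by $\overline u,\overline v$ or by $wu,wv$ shows that
\begin{equation}
\label{closure}
\text{if $t$ splits, then so do $1-t$ and $g_w(t)$, for every word $w$.}
\end{equation}

\begin{lemma}
\label{branching}
If every point of $V$ splits, then every $x\in I_q$ has either one or $2^{\aleph_0}$ $q$-expansions.
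\end{lemma}

\begin{proof}
Suppose that $x$ has two expansions $w0\epsilon$ and $w1\epsilon'$. The point $t_0=\pi(0\epsilon)=\pi(1\epsilon')$ lies in $V$ by Lemma \ref{forced}, and $wE(t_0)\subseteq\Sigma_q(x)$. It is therefore enough to find $2^{\aleph_0}$ elements of $E(t_0)$.

For $n=1,2,\ldots$ we can write $t_{n-1}=g_{w_n}(t_n)$ with $t_n\in V$, and at each step we have two choices for the word $w_n$, neither a prefix of the other. In particular these words are nonempty, and different sequences of choices give different concatenations $w_1w_2\cdots$. Since $\pi$ is bounded, the numbers
$$t_0=g_{w_1\cdots w_n}(t_n)\quad\text{and}\quad\pi(w_1w_2\cdots)=g_{w_1\cdots w_n}(\pi(w_{n+1}w_{n+2}\cdots))$$
differ by $O(\lambda^n)$. Hence they are equal, and each concatenation belongs to $E(t_0)$.
\end{proof}

\subsection{Two rows of intervals}
Put $y_0=0$, $y_k=\lambda^2+\cdots+\lambda^{k+1}$ for $k\geq1$, and $z_k=1-y_k$. Since $g_{1^k}(t)=1+\lambda+\cdots+\lambda^{k-1}+\lambda^kt$, for $k\geq1$ we have
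\begin{equation}
\label{rows}
g_{01^k}(t)=y_{k-1}+\lambda^{k+1}t,\qquad g_{10^k}(t)=z_k+\lambda^{k+1}t,
\end{equation}
the second formula following from the first by (\ref{symmetry}). In particular $g_{01}(t)=\lambda^2t$. The intervals
$$L_k=g_{01^k}(V)=(y_{k-1},y_k),\qquad R_k=g_{10^k}(V)=(z_k,z_{k-1})$$
are drawn in Figure \ref{fig}. By definition, every point of an intersection $L_j\cap R_k$ splits.

\begin{figure}[ht]
\centering \unitlength=1mm
\begin{picture}(140,32)(0,0)
\put(0,20){\line(1,0){140}}
\put(0,12){\line(1,0){140}}
\put(0,18){\line(0,1){4}}\put(52.7,18){\line(0,1){4}}
\put(85,18){\line(0,1){4}}\put(104.9,18){\line(0,1){4}}
\put(117,18){\line(0,1){4}}\put(124.5,18){\line(0,1){4}}
\put(140,18){\line(0,1){4}}
\put(0,10){\line(0,1){4}}\put(15.5,10){\line(0,1){4}}
\put(23,10){\line(0,1){4}}\put(35.1,10){\line(0,1){4}}
\put(55,10){\line(0,1){4}}\put(87.3,10){\line(0,1){4}}
\put(140,10){\line(0,1){4}}
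\put(52.7,20){\circle*{1.6}}\put(55,12){\circle*{1.6}}
\put(35.1,12){\circle*{1.6}}\put(23,12){\circle*{1.6}}
\put(-1,25){$0$}\put(51,25){$y_1$}\put(83,25){$y_2$}
\put(103,25){$y_3$}\put(115,25){$y_4$}\put(123,25){$y_5$}
\put(139,25){$1$}
\put(-1,5){$0$}\put(13.5,5){$z_5$}\put(21,5){$z_4$}
\put(33,5){$z_3$}\put(53,5){$z_2$}\put(85.5,5){$z_1$}
\put(139,5){$1$}
\end{picture}
\caption{The first five intervals $L_k$ (above) and $R_k$ (below) for $q=1.63$. The dots mark the four points treated in Proposition \ref{key}.}
\label{fig}
\end{figure}

\section{Proof of Theorem \ref{main}}
\label{proofs}

Everything is governed by the small gap between $y_1=\lambda^2$ and $z_2$, namely
$$\delta=z_2-y_1=z_1-y_2=1-2\lambda^2-\lambda^3=(1+\lambda)(1-\lambda-\lambda^2).$$
It is positive because $q>G$. Expanding gives
$$(1+\lambda^2)\delta-\lambda^6=1-\lambda^2-\lambda^3-2\lambda^4-\lambda^5-\lambda^6.$$
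The right hand side is a strictly increasing function of $q>0$, negative at $G$ and positive at $2$, and its zero is $q_{\aleph_0}$ by definition. Thus $q_{\aleph_0}\in(G,2)$, and on multiplying by $q^2$ we find that
\begin{equation}
\label{range}
(1+q^2)\delta<\lambda^4\ \text{ if } q<q_{\aleph_0},\qquad (1+q^2)\delta=\lambda^4\ \text{ if } q=q_{\aleph_0}.
\end{equation}
We have $z_2=\lambda^2+\delta$, $z_3=\lambda^2-\lambda^4+\delta$ and $z_4=z_3-\lambda^5=\lambda^4+(1+\lambda^2)\delta$. We rewrite the last two identities as
\begin{align}
z_3&=g_{01}(1-r),&&\text{where }\ r=\lambda^2-q^2\delta=z_3+\lambda^4-(1+q^2)\delta,\label{z3}\\
z_4&=g_{01}(s),&&\text{where }\ s=z_2+q^2\delta=\lambda^2+(1+q^2)\delta.\label{z4}
\end{align}

\subsection{Proof that no base in $(G,q_{\aleph_0})$ belongs to $\mathcal B_{\aleph_0}$}

\begin{prop}
\label{key}
If $q\in(G,q_{\aleph_0})$, then every point of $V$ splits.
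\end{prop}

\begin{proof}
By (\ref{range}) we have $0<(1+q^2)\delta<\lambda^4$. Inserting this in (\ref{z3}) and (\ref{z4}) gives $z_3<r<\lambda^2$ and $\lambda^2<z_2<s<\lambda^2+\lambda^4$. The latter also gives $\lambda^4<z_4<\lambda^4+\lambda^6$. As $z_5=z_4-\lambda^6$ and $y_2=\lambda^2+\lambda^3$, we obtain
\begin{equation}
\label{order}
z_5<\lambda^4<z_4<z_3<r<y_1=\lambda^2<z_2<s<y_2<z_1.
\end{equation}
So each point of $[\lambda^4,y_2)$ other than
$$z_4,\quad z_3,\quad y_1,\quad z_2$$
lies in one of $L_1,L_2$ and in one of $R_2,\ldots,R_5$, and therefore splits. We reach the remaining points of $V$ by means of (\ref{closure}).

By (\ref{order}), the points $r$ and $s$ are among those just shown to split. Hence $z_3=g_{01}(1-r)$ and $z_4=g_{01}(s)$ split. This accounts for all of $[\lambda^4,\lambda^2)$, and by iterating $g_{01}(t)=\lambda^2t$ we see that every point of $(0,\lambda^2)$ splits.

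Since $0<q^2\delta<\lambda^4$, the interval $(0,\lambda^2)$ contains $q^3\delta$ and $q^4\delta$. By (\ref{rows}),
$$z_2=y_1+\delta=g_{011}(q^3\delta),\qquad 1-y_1=y_2+\delta=g_{0111}(q^4\delta),$$
so $z_2$ and $y_1$ split as well.

Thus every point of $(0,y_2)$ splits, and so does every point of its reflection $(z_2,1)$. These two intervals cover $V$, because $z_2<y_2$.
\end{proof}

Proposition \ref{key} and Lemma \ref{branching} prove Theorem \ref{dichotomy}. In particular $(G,q_{\aleph_0})\cap\mathcal B_{\aleph_0}=\emptyset$.

\subsection{Proof that $q_{\aleph_0}$ belongs to $\mathcal B_{\aleph_0}$}
At $q=q_{\aleph_0}$ the point $r$ coincides with $z_3$, and this produces the required example.

\begin{prop}
\label{example}
If $q=q_{\aleph_0}$, then $z_3\in V$ and $E(z_3)$ is countably infinite.
\end{prop}

\begin{proof}
By (\ref{range}) and (\ref{z3}) we have $r=z_3$, so $z_3=\lambda^2(1-z_3)$ and $z_3\in V$. Together with (\ref{rows}) this gives
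$$z_3=g_{1000}(0)=g_{01}(y_3).$$
By Lemma \ref{forced}, $E(g_0(t))=0E(t)$ for $t\leq1$, and $E(g_1(t))=1E(t)$ for $t\geq0$. In particular $E(0)=0E(1)=01E(0)$, and as $\pi((01)^\infty)=0$ it follows that $E(0)=\{(01)^\infty\}$. The same rules give $E(g_{000}(0))=\{000(01)^\infty\}$ and $E(g_1(y_3))=1E(y_3)$. Sorting $E(z_3)$ by first digit, and then reflecting, we obtain
$$E(z_3)=\{1000(01)^\infty\}\cup01E(y_3),\qquad E(y_3)=\{0111(10)^\infty\}\cup10E(z_3).$$
Substituting these equations into each other repeatedly shows that $E(z_3)$ contains the distinct sequences
$$(0110)^k1000(01)^\infty\quad\text{and}\quad(0110)^k010111(10)^\infty,\qquad k\geq0,$$
and that any other element begins with $(0110)^k$ for every $k$, and so equals $(0110)^\infty$.
\end{proof}

Since $E(z_3)=\Sigma_q(x)$ for some $x\in(\frac1{q^2-1},\frac q{q^2-1})$, we have $q_{\aleph_0}\in\mathcal B_{\aleph_0}$. This completes the proof of Theorem \ref{main}.

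\section{An open question}
\label{questions}
The two elements of $\mathcal B_{\aleph_0}$ which follow $q_{\aleph_0}$ are approximately $1.65462$ and $1.68042$. They were found in \cite{ZWLB} by comparing tables of roots. Can they instead be read off from the order of a few points, as in (\ref{order})?

\end{document}
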